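\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rel}{\mathcal{R}}

\title{Conjugacy of mixing SFTs minus small sets\\ is shift equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo showed that deleting the periodic points does not change the conjugacy classification of mixing subshifts of finite type (SFTs), and asked what happens when more is deleted. We prove that two mixing SFTs are shift equivalent if and only if they become conjugate after a proper subshift is deleted from each. The classification is the same if one may delete any set whose Bowen entropy is less than full in both directions of time. At equal entropy, even a continuous injection defined outside such a set forces shift equivalence. We also determine when the aperiodic part of one mixing SFT is conjugate to a subsystem of another, show that it factors onto every mixing SFT regardless of entropy, and extend Salo's theorem to strongly irreducible SFTs in all dimensions.
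\end{abstract}

\section{Introduction}

Two-sided mixing SFTs are traditionally compared at three levels. The finest is topological conjugacy, and the coarsest is equality of entropy. Between them lies shift equivalence, which Williams \cite{Wi73} introduced in the hope that it would coincide with conjugacy. It is decidable \cite{KR88} and is captured by Krieger's dimension group \cite{Kr80}, but Kim and Roush \cite{KR99} showed that it does not imply conjugacy. Its standard dynamical interpretation involves changing the map: two SFTs are shift equivalent if and only if all their sufficiently large powers are conjugate \cite[Section~7.5]{LM95}.

One can instead weaken conjugacy by keeping the map and ignoring some points. By the theorem of Adler and Marcus \cite{AM79}, mixing SFTs of equal entropy are conjugate on their doubly transitive points; see \cite{BBG06} for countable alphabets. Bowen \cite{Bo73} proposed to ignore only sets of less than full entropy, for a dimension-like entropy that looks at the future of a point. Boyle, Buzzi and McGoff \cite{BBM15} obtained a conjugacy outside such sets when the entropies and the left ideal classes agree. They also observed that equal entropy alone gives a continuous injection outside such a set.

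At the other extreme, Hochman \cite[Problem~1.9]{Ho13} asked whether it is enough to ignore the periodic points. Write $X'$ for the set of aperiodic points of $X$, called its \emph{free part}. Salo \cite{Sa23} gave a negative answer by proving that every conjugacy $X' \to Y'$ extends to a conjugacy $X \to Y$. His paper closes with several questions, among them the following.

\begin{problem*}
How large a set has to be deleted before entropy classifies mixing SFTs? When does one free part embed in another, or factor onto another SFT or its free part? Does the extension theorem hold in higher dimensions?
\end{problem*}

Call a shift-invariant subset of a mixing SFT $X$ \emph{small} if its Bowen entropy is less than $h(X)$ both for the shift and for its inverse. Countable invariant sets, proper subshifts, and finite unions of these are small. Our main result is the classification modulo small sets.

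\begin{theorem}
\label{thm:Main}
For mixing SFTs $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are shift equivalent.
\item There are proper subshifts $W_X \subsetneq X$ and $W_Y \subsetneq Y$ with $X \setminus W_X \cong Y \setminus W_Y$.
\item There are small sets $N_X \subset X$ and $N_Y \subset Y$ with $X \setminus N_X \cong Y \setminus N_Y$.
\item $h(X) = h(Y)$, and for some small set $N \subset X$ there is a continuous shift-commuting injection $X \setminus N \to Y$.
\end{enumerate}
\end{theorem}

So shift equivalence is exactly conjugacy on dense open invariant sets. In this sense Williams' conjecture is true outside a nowhere dense set, and no passage to powers is needed. It follows that (2) and (3) are decidable equivalence relations.

The implication from (4) to (1) strengthens the negative answer to Hochman's question. Entropy does not become a complete invariant after deleting any countable set, such as the points that are eventually periodic in both directions, nor after deleting any set of zero entropy in both directions. (The set of points with just one eventually periodic tail is not small, and the theorem says nothing about it.) By \cite{BBM15}, smallness in one direction would not suffice in (3) or in (4).

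For free parts, we obtain a version of Krieger's embedding theorem.

\begin{theorem}
\label{thm:Embed}
Let $X$ and $Y$ be mixing SFTs.
\begin{enumerate}
\item[(a)] $X'$ is conjugate to an invariant subset of $Y'$ if and only if $h(X) < h(Y)$ or $X \cong Y$.
\item[(b)] If there is a continuous shift-commuting injection $X' \to Y'$, then $h(X) < h(Y)$ or $X$ and $Y$ are shift equivalent.
\end{enumerate}
\end{theorem}

Surjections behave quite differently.

\begin{theorem}
\label{thm:Factor}
For any mixing SFTs $X$ and $Y$, whatever their entropies, there is a continuous shift-commuting surjection $X' \to Y$.
\end{theorem}

Salo's Question~2 concerns the binary full shift $X$ and the shift $Y$ of proper $3$-colorings of $\Z$. These have equal entropy. They are not shift equivalent, since $-1$ is an eigenvalue only of the second. Thus neither free part injects continuously into the other, while $X'$ does factor onto $Y$. We do not settle whether $X'$ factors onto $Y'$.

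Finally, the extension theorem holds in every dimension. For $\Z^d$-subshifts, $X'$ denotes the set of points with trivial stabilizer.

\begin{theorem}
\label{thm:Zd}
Let $X$ and $Y$ be strongly irreducible $\Z^d$-SFTs with more than one point. Every conjugacy $X' \to Y'$ extends uniquely to a conjugacy $X \to Y$.
\end{theorem}

Theorem~\ref{thm:Main} is proved in Sections~\ref{sec:Injections} and~\ref{sec:SE}, Theorems~\ref{thm:Embed} and~\ref{thm:Zd} in Section~\ref{sec:Free}, and Theorem~\ref{thm:Factor} in Section~\ref{sec:Factor}. Section~\ref{sec:Examples} shows that some natural strengthenings fail, and Section~\ref{sec:Open} lists what we leave open.

\section{Definitions}

Our reference for symbolic dynamics is \cite{LM95}. Subshifts are two-sided, and one-dimensional except in Section~\ref{sec:Free}. A \emph{morphism} between shift-invariant sets is a map that commutes with the shift $\sigma$ and is continuous in the subspace topologies. A \emph{conjugacy} is a morphism that is a homeomorphism. Two points are \emph{homoclinic} if they differ in finitely many coordinates. They \emph{share a left tail} if they agree on some $(-\infty,n]$, and similarly on the right.

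Let $\phi$ be a morphism from an invariant subset of $X$ to $Y$. Following \cite{Sa23}, we study it through the closure $\Rel \subset X \times Y$ of its graph, which is a subshift. Write $x\Rel = \{y \;|\; (x,y) \in \Rel\}$. If $\phi$ is defined at $x$, then $x\Rel = \{\phi(x)\}$ by continuity.

Mixing SFTs are assumed infinite, and are presented as edge shifts $X_A$ of primitive matrices. If $h(X_A) = \log \lambda$, the unique measure of maximal entropy $\mu$ is Markov, and for some constant $c$
\begin{equation}
\label{eq:Parry}
c^{-1}\lambda^{-|w|} \leq \mu[w] \leq c\lambda^{-|w|}, \qquad \mu(E \cap F) \leq c\,\mu(E)\mu(F).
\end{equation}
Here $w$ is any path, and $E$ and $F$ depend on the coordinates in $(-\infty,i)$ and $[i,\infty)$ respectively.

The \emph{Bowen entropy} of $N \subset X$ for $\sigma$ is the infimum of the $s > 0$ with the following property. For every $\epsilon > 0$ there is a set $\mathcal F$ of nonempty words with $\sum_{w \in \mathcal F} e^{-s|w|} < \epsilon$ such that $x_{[0,\infty)}$ begins with a word of $\mathcal F$ for all $x \in N$. For $\sigma^{-1}$, one requires that $x_{(-\infty,0]}$ ends with a word of $\mathcal F$. For a subshift, both numbers equal the topological entropy \cite{Bo73}. In particular, proper subshifts of a mixing SFT are small \cite[Corollary~4.4.9]{LM95}.

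A \emph{shift equivalence} of lag $\ell$ from $A$ to $B$ is a pair $(R,S)$ of nonnegative integer matrices with
\[ AR = RB, \qquad SA = BS, \qquad RS = A^\ell, \qquad SR = B^\ell. \]
If one exists, $X_A$ and $X_B$ are \emph{shift equivalent}.

An \emph{unstable $n$-ray} is the set of points that agree with a given point on $(-\infty,n]$. A \emph{stable $n$-ray} is defined in the same way using $(n,\infty)$. An unstable or stable \emph{beam} is a finite union of rays of that kind. For large $n$, an unstable beam $U$ is a disjoint union of $n$-rays. Let $\mathbf v_n(U)$ be the vector counting these rays by the vertex they reach at time $n$. Two unstable beams are \emph{equivalent} if their vectors agree for large $n$. The classes form a semigroup under disjoint union, the positive cone of the dimension group. Krieger's theorem states that two mixing SFTs are shift equivalent if and only if there is an isomorphism of these semigroups that commutes with $\sigma$ (\cite{Kr80}, \cite[Section~7.5]{LM95}).

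\section{From injections to shift equivalence}
\label{sec:Injections}

Let $X$ and $Y$ be mixing SFTs, with measures of maximal entropy $\mu$ and $\nu$, and let $h(X) = \log\lambda$. Let $N \subset X$ be small and let $\phi : X \setminus N \to Y$ be an injective morphism. Fix $s < \log \lambda$ larger than both Bowen entropies of $N$.

By \eqref{eq:Parry}, $N$ is $\mu$-null. Hence $\phi$ is a measure-theoretic isomorphism from $\mu$ to $\phi_*\mu$, and $h(X) \leq h(Y)$. This shows that (3) implies (4) in Theorem~\ref{thm:Main}. That (2) implies (3) is immediate.

\begin{proof}[Proof that (4) implies (1)]
Assume also $h(Y) = \log\lambda$, so that $\phi_*\mu = \nu$. We will find a subshift on whose stable and unstable sets $\phi$ is a homeomorphism, and then recover the dimension group from these sets. The first claim is a counting argument of a kind familiar from pattern avoidance; compare \cite{Mi12}.

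\begin{claim}
\label{clm:Z}
There is a subshift $Z \subset X$ of entropy $\eta > s$, which is the support of an ergodic measure of entropy $\eta$, such that no point of $N$ shares a left or right tail with a point of $Z$.
\end{claim}

\begin{claimproof}
Choose $\theta < 1$ with $\theta\lambda > e^s$. Since $N$ is small and invariant, there is a set of words $\mathcal F$ with $c^2\sum_{w \in \mathcal F} e^{-s|w|} \leq 1 - \theta$ such that every left or right tail of every point of $N$ contains a word of $\mathcal F$.

Let $a_n$ be the measure of the set of $x$ for which $x_{[0,n)}$ contains no word of $\mathcal F$, with $a_0 = 1$. We show by induction that $a_{n+1} \geq \theta a_n$. A point counted by $a_n$ but not by $a_{n+1}$ has a word of $\mathcal F$ ending at position $n$. By \eqref{eq:Parry} and the induction hypothesis,
\[ a_n - a_{n+1} \leq \sum_{w \in \mathcal F,\ |w| \leq n+1} c^2 \lambda^{-|w|} a_{n+1-|w|} \leq c^2 a_n \sum_{w \in \mathcal F} (\theta\lambda)^{-|w|} \leq (1-\theta)a_n. \]
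So at least $c^{-1}(\theta\lambda)^n$ paths of length $n$ avoid $\mathcal F$, and the subshift of $X$ that forbids $\mathcal F$ has entropy greater than $s$. Let $Z$ be the support of one of its ergodic measures of maximal entropy.
\end{claimproof}

Put $V = \phi(Z)$, a subshift conjugate to $Z$. By the Shannon--McMillan theorem, every word of $V$ has $e^{(\eta - o(1))M}$ extensions in $V$ by $M$ symbols to the left, and likewise to the right.

Let $\Gamma$ be the graph of $\phi|_Z$ and put $\Delta = (\Rel \cap (X \times V)) \setminus \Gamma$.

\begin{claim}
\label{clm:Split}
The set $\Delta$ is closed, and its projection to $X$ is contained in $N$.
\end{claim}

\begin{claimproof}
If $(x,y) \in \Rel \cap (X \times V)$ and $x \notin N$, then $\phi(x) = y$, so $x \in Z$ by injectivity. This proves the second statement.

Suppose that a sequence $(x^n,y^n) \in \Delta$ converges to a point of $\Gamma$. Let $z^n \in Z$ be the preimage of $y^n$. The points $x^n$ and $z^n$ are distinct, but agree on longer and longer intervals around the origin. Shift a nearest disagreement to the origin and pass to a limit. This gives $(x,\phi(z)) \in \Rel$ with $z \in Z$, where $x \neq z$ and $x$ shares a tail with $z$. By Claim~\ref{clm:Z}, $x \notin N$. Hence $\phi(x) = \phi(z)$, which contradicts injectivity.
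\end{claimproof}

Thus $\Gamma$ and $\Delta$ are disjoint subshifts, and the projection of $\Delta$ to $X$ has entropy less than $s$. Choose $m$ so large that
\begin{itemize}
\item $\Gamma$ and $\Delta$ have no common word of length $2m$,
\item the inverse of $\phi|_Z$ is a block code of radius $m$, and
\item the projection of $\Delta$ has at most $e^{s(2m+1)}$ words of length $2m+1$.
\end{itemize}
By compactness there is $k \geq m$ with the following property. If $(x,y) \in \Rel$ and $y_{[-k,k]}$ is a word of $V$, then $(x,y)_{[-m,m]}$ is a word of $\Gamma$ or of $\Delta$.

Now let $(x,y) \in \Rel$, and suppose that $y_{[i-k,j+k]}$ is a word of $V$. Consecutive windows of radius $m$ overlap in $2m$ positions. So those centered in $[i,j]$ are all words of $\Gamma$ or all words of $\Delta$, and we say that $[i,j]$ has \emph{type} $\Gamma$ or $\Delta$ accordingly. In type $\Gamma$, $x_{[i,j]}$ is the word of $Z$ obtained by applying the inverse block code to $y$. In type $\Delta$, it belongs to a fixed set of $O(e^{s(j-i)})$ words.

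\begin{claim}
\label{clm:Lift}
Let $z,z' \in Z$ and $a < b$. Suppose $y \in Y$ agrees with $\phi(z)$ on $(-\infty,a]$ and with $\phi(z')$ on $[b,\infty)$. Then $y = \phi(x)$ for some $x$ that agrees with $z$ on $(-\infty,a-k]$ and with $z'$ on $[b+k,\infty)$.
\end{claim}

\begin{claimproof}
Fix $n > |a|,|b|$. For $M > n$, let $E_M$ be the set of $y' \in Y$ that agree with $y$ on $[-n,n]$ and for which $y'_{[-M,a]}$ and $y'_{[b,M]}$ are words of $V$. Since $Y$ is an edge shift, the left and right extensions can be chosen independently. Therefore, as $M \to \infty$,
\[ \mu(\phi^{-1}E_M) = \nu(E_M) \geq \lambda^{-2M} e^{(2\eta - o(1))M}. \]
For $x \in \phi^{-1}E_M$, each of the intervals $[-M+k,a-k]$ and $[b+k,M-k]$ has a type. By \eqref{eq:Parry}, the $x$ for which at least one has type $\Delta$ form a set of measure at most
\[ \lambda^{-2M} e^{(\eta + s + o(1))M}. \]
Since $s < \eta$, for large $M$ there is $x^n \in \phi^{-1}E_M$ for which both intervals have type $\Gamma$. This point agrees with $z$ on $[-n+m,a-k]$ and with $z'$ on $[b+k,n-m]$.

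Let $x$ be a limit point of the $x^n$. Then $(x,y) \in \Rel$, and $x$ has the required tails. In particular $x \notin N$, so $\phi(x) = y$.
\end{claimproof}

Let $W^u(z)$ be the set of points that share a left tail with $z$. It is the increasing union of the rays $\rho(z,n)$ of points agreeing with $z$ on $(-\infty,n]$, as $n \to -\infty$. With the inductive limit topology it is locally compact, and its compact open subsets are the beams it contains.

\begin{claim}
\label{clm:Homeo}
For $z \in Z$, the map $\phi$ is a homeomorphism from $W^u(z)$ onto $W^u(\phi(z))$. The same holds for the sets defined by right tails.
\end{claim}

\begin{claimproof}
By Claim~\ref{clm:Z}, $\phi$ is defined on $W^u(z)$. Since $\phi$ is continuous at each point of the compact set $Z$, there is $r$ such that $\phi(x)_0 = \phi(z')_0$ whenever $x \notin N$ agrees with some $z' \in Z$ on $[-r,r]$. Hence $\phi(\rho(z,n)) \subset \rho(\phi(z),n-r)$ for all $n$.

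Conversely, since $Y$ is mixing, the points sharing a right tail with a point of $V$ are dense in $\rho(\phi(z),n)$. By Claim~\ref{clm:Lift} they lie in the compact set $\phi(\rho(z,n-k))$, which therefore contains all of $\rho(\phi(z),n)$. So $\phi$ is a proper continuous bijection, hence a homeomorphism. The other case is symmetric.
\end{claimproof}

Let $\mathcal U$ be the family of unstable beams all of whose points share a left tail with a point of $Z$. Let $\mathcal S$ be the corresponding family of stable beams. By Claim~\ref{clm:Homeo}, $\phi$ maps $\mathcal U$ and $\mathcal S$ bijectively onto the analogous families for $V$. It respects disjoint unions and $\sigma$.

Since $X$ is mixing, for every $n$ and every vertex $j$, the family $\mathcal U$ contains infinitely many $n$-rays ending at $j$, and $\mathcal S$ contains an $n$-ray starting at $j$. In particular, every class of beams is represented in $\mathcal U$, and any two classes have disjoint representatives there. If $T$ is a stable $n$-ray starting at $j$ and $U$ is an unstable beam, then for large $t$
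\[ |U \cap \sigma^{-t}T| = \mathbf v_{n+t}(U)_j. \]
Consequently, $U_1,U_2 \in \mathcal U$ are equivalent if and only if for each $T \in \mathcal S$ we have
\[ |U_1 \cap \sigma^{-t}T| = |U_2 \cap \sigma^{-t}T| \quad \text{for all large } t. \]
The same statements hold in $Y$, and the injection $\phi$ preserves these cardinalities. So $\phi$ induces an isomorphism of the semigroups of beam classes, commuting with $\sigma$. By Krieger's theorem, $X$ and $Y$ are shift equivalent.
\end{proof}

\section{From shift equivalence to conjugacy}
\label{sec:SE}

We now complete the proof of Theorem~\ref{thm:Main}. We choose marker words in both systems and delete the points that contain no marker. The conjugacy keeps the positions of the markers and recodes the gaps between them. For points with markers in both tails, any length-preserving bijection of gaps will do, as for the magic word isomorphisms of \cite{BBG06}. The additional task is to make these bijections converge, at both ends, as the length of the gap tends to infinity.

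\begin{proof}[Proof that (1) implies (2)]
Let $X = X_A$ and $Y = X_B$, and let $(R,S)$ be a shift equivalence from $A$ to $B$.

\begin{claim}
\label{clm:Markers}
There is a standard basis row vector $u$ with the following property. For every nonzero nonnegative integer column vector $v$ and all large $n$, there is a set of paths of length $n$ in the graph of $A$, called \emph{markers}, such that
\begin{enumerate}
\item[(i)] the number of markers from $i$ to $j$ is $v_iu_j$;
\item[(ii)] no nonempty proper suffix of a marker is a prefix of a marker;
\item[(iii)] the SFT $W_X$ of marker-free points is mixing, and any two vertices are joined by marker-free paths of all large lengths.
\end{enumerate}
\end{claim}

\begin{claimproof}
Fix a simple cycle $\gamma$. The graph is strongly connected and is not a cycle. So some edge $e \notin \gamma$ ends on $\gamma$, and some edge $f \in \gamma$ starts at a vertex with another outgoing edge. Let $u$ correspond to the terminal vertex of $f$.

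A \emph{head} is a path of length $K$ that ends with $e$ and uses an edge outside $\gamma$ before any use of $f$. For large $K$, more than $v_i$ heads start at each vertex $i$. Select $v_i$ of them, and follow each by $n-K$ edges along $\gamma$. These are the markers. By choosing $K$ among $|\gamma|$ fixed consecutive values, we arrange that they end with $f$, which gives (i). Assume $n > 2K$.

Suppose a marker starts $t$ positions after another, with $0 < t < n$. If $t \leq n-K$, the last edge $e$ of its head falls in the final $\gamma$-run of the first marker, which is impossible. If $t > n-K$, it begins with a path in $\gamma$ that ends with $f$, which is also impossible. This proves (ii).

Any two vertices are joined by paths of all large lengths whose $\gamma$-runs are bounded independently of $n$. For large $n$ these paths are marker-free.

It remains to join two words of $W_X$. Extend the first to the right, avoiding $f$, until it ends with an edge outside $\gamma$. This creates no marker. Extend the second to the left to a marker-free path whose $K$th edge is outside $\gamma$. This can be done inside a point of $W_X$, unless that point uses only edges of $\gamma$ to the left of the word. In that case, go back at least $K$ steps along $\gamma$ to the terminal vertex of $e$, and prepend a head that was not selected. Now join the two paths by a path with bounded $\gamma$-runs, of any large length. The final run of a marker cannot lie between the two distinguished edges outside $\gamma$. So any marker would lie within one of the two extended paths, and there is none.
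\end{claimproof}

The mirror image of the claim, applied to $B$, gives a standard basis column vector $v'$ that can be paired with any nonzero nonnegative integer row vector $u'$. Put
\[ v = Rv', \qquad u' = uR. \]
These are nonzero, because $SR$ and $RS$ are powers of primitive matrices. Choose markers of a common length $n$ in $X$ and $Y$, counted by the matrices $vu$ and $v'u'$. Let $W_X$ and $W_Y$ be the marker-free subshifts.

All markers of $X$ end at one vertex. An \emph{$X$-gap} of length $m \geq 0$ is a marker-free path of length $m$ starting at that vertex, together with a marker following it. All markers of $Y$ start at one vertex. A \emph{$Y$-gap} of length $m$ is a marker-free path of length $m$ ending at that vertex, together with a marker preceding it. By (ii), a point of $X \setminus W_X$ or $Y \setminus W_Y$ is specified by the positions of its markers and an independent choice of each gap. If there is a first or last marker, the gap beyond it is one-sided infinite.

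Let $g(t)$ and $g'(t)$ be the generating functions counting finite $X$-gaps and $Y$-gaps by length. Splitting paths at their markers gives
\[ \frac{g}{1-t^ng} = \sum_{m \geq 0} uA^mv\,t^m, \qquad \frac{g'}{1-t^ng'} = \sum_{m \geq 0} u'B^mv'\,t^m. \]
Since $uA^mRv' = uRB^mv'$, we have $g = g'$.

To control long gaps, we present them by matrices. Let $H$ be the $0$--$1$ matrix indexed by paths of length $n$ in the graph of $A$, in which one path leads to another if they overlap in $n-1$ edges. Let $E_{w,i} = 1$ if $w$ ends at $i$, and $F_{i,w} = 1$ if $w$ starts at $i$, with all other entries zero. Then $(E,F)$ is a shift equivalence of lag $n$ from $H$ to $A$. If $D$ is the diagonal projection onto the markers, then
\[ FDE = vu, \qquad DH^jD = 0 \quad (0 < j < n). \]
Put
\[ \hat A = H(I-D), \qquad \hat u = uF(I-D), \qquad \hat v = Ev. \]
The $X$-gaps of length $n+m$ are counted by $\hat u\hat A^m\hat v$. Explicitly, they are paths of length $m$ in the graph of $\hat A$, with an initial choice counted by $\hat u$ and a final choice counted by $\hat v$. Define $\hat B,\hat u',\hat v'$ in the same way for $Y$.

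Let $\Lambda = \Z[t,t^{-1}]$. Consider triples $(p,M,q)$ consisting of a row vector, a nonsingular square matrix and a column vector over $\Lambda$. Such a triple determines the module of row vectors modulo the row space of $M$, its element $[p]$, and the functional
\[ [\xi] \mapsto \xi M^{-1}q \in \Q(t)/\Lambda. \]
Write $\simeq$ between two triples if some module isomorphism respects the elements and the functionals.

\begin{claim}
\label{clm:Transfer}
Let $(R,S)$ be a shift equivalence between any two matrices $A$ and $B$, and let $Q$ be a matrix over $t\Z[t]$ of the same shape as $S$. Then for all $p,q$,
\[ (p,\ I-tA+RQ,\ Rq) \simeq (pR,\ I-tB+QR,\ q). \]
\end{claim}

\begin{claimproof}
Call the two matrices $M$ and $M'$. They are congruent to the identity modulo $t$, and $MR = RM'$. So $[\xi] \mapsto [\xi R]$ is well defined and respects the elements and functionals. Let $\ell$ be the lag, and put $T_A = \sum_{j<\ell} t^jA^j$ and $T_B = \sum_{j<\ell} t^jB^j$. Every row vector $\eta$ satisfies
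\begin{equation}
\label{eq:Telescope}
\eta = \eta(I-tB)T_B + t^\ell\eta SR = \eta T_BM' + (t^\ell\eta S - \eta T_BQ)R,
\end{equation}
so the map is onto.

Suppose $\xi R = \eta M'$. Then $\eta(I-tB) = (\xi - \eta Q)R$. The first equality in \eqref{eq:Telescope}, with $RT_B = T_AR$, shows that $\eta = \zeta R$ for some $\zeta$. The vector $\xi' = \xi - \zeta M$ satisfies $\xi'R = 0$. Hence $\xi'A^\ell = 0$ and $\xi'T_AR = 0$, which gives $\xi' = \xi'T_AM$. Thus $[\xi] = 0$.
\end{claimproof}

The next computation is a matrix form of the usual count of words avoiding non-overlapping patterns \cite{GO81}.

\begin{claim}
\label{clm:Triples}
We have $(\hat u,\ I-t\hat A,\ \hat v) \simeq (\hat u',\ I-t\hat B,\ \hat v')$.
\end{claim}

\begin{claimproof}
Let $U = I - \sum_{j=1}^{n-1} t^jH^jD$. Since $DH^jD = 0$ for $0<j<n$, we have $(I-U)^2 = 0$, so $U$ is invertible over $\Lambda$. The same relations give
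\[ (I-t\hat A)U = I - tH + t^nH^nD = I - tH + E(t^nFD). \]
Apply the isomorphism $[\xi] \mapsto [\xi U]$, and then Claim~\ref{clm:Transfer} for $(E,F)$. With $M = I - tA + t^nvu$, this yields
\[ (t^n\hat u,\ I-t\hat A,\ \hat v) \simeq (t^n\hat uUE,\ M,\ v). \]
Put $T = \sum_{j<n} t^jA^j$. From $(I-D)U = I - \sum_{j=0}^{n-1} t^jH^jD$ we obtain
\[ t^n\hat uUE = t^nu(A^n - Tvu) = u - uTM. \]
So the triple is $\simeq (u,M,v)$. In the same way,
\[ (t^n\hat u',\ I-t\hat B,\ \hat v') \simeq (u',\ I-tB+t^nv'u',\ v'). \]
Claim~\ref{clm:Transfer} with $Q = t^nv'u$ identifies this last triple with $(u,M,v)$. Finally, cancel the unit $t^n$.
\end{claimproof}

\begin{claim}
\label{clm:Positive}
There are $k \geq 1$ and nonnegative integer matrices $\hat R,\hat S$ with
\[ \hat A\hat R = \hat R\hat B, \quad \hat R\hat S = \hat A^{2k}, \quad \hat S\hat R = \hat B^{2k}, \quad \hat u\hat A^k = \hat u'\hat S, \quad \hat A^k\hat v = \hat R\hat v'. \]
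\end{claim}

\begin{claimproof}
In the module of $I-t\hat A$ we have $[\xi] = [t\xi\hat A]$. So each element can be written, for all large $k$, as $[t^k\xi]$ with $\xi$ an integer vector. For an integer vector, $[\xi] = 0$ if and only if $\xi\hat A^j = 0$ for large $j$. The same applies to $\hat B$.

Let $\theta$ be the isomorphism of Claim~\ref{clm:Triples}. For large $k$ there are integer matrices $R_k,S_k$ with
\[ \theta[\xi] = [t^k\xi R_k], \qquad \theta^{-1}[\eta] = [t^k\eta S_k], \]
and we may take $R_{k+1} = R_k\hat B$ and $S_{k+1} = S_k\hat A$. The maps $\theta$ and $\theta^{-1}$ are mutually inverse module maps that exchange $[\hat u]$ and $[\hat u']$. So for large $k$,
\begin{gather*}
\hat AR_k = R_k\hat B, \qquad \hat BS_k = S_k\hat A, \qquad R_kS_k = \hat A^{2k}, \qquad S_kR_k = \hat B^{2k}, \\
\hat uR_k = \hat u'\hat B^k, \qquad \hat u'S_k = \hat u\hat A^k.
\end{gather*}
Since $\theta$ respects the functionals, the series $(I-t\hat A)^{-1}\hat v$ and $t^kR_k(I-t\hat B)^{-1}\hat v'$ have the same coefficients in high degrees. This gives $\hat A^k\hat v = R_k\hat v'$ for large $k$.

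It remains to obtain nonnegativity. The edge shift of $\hat A$ is conjugate to $W_X$, so it is mixing. Hence the principal submatrix $A_0$ on the states that lie on bi-infinite paths is primitive. Every long path stays among these states except for boundedly many steps at each end. So for some $m$, some nonnegative matrices $L_A,L_A'$, and all large $j$,
\[ \hat A^j = L_AA_0^{j-m}L_A', \qquad\text{and likewise}\qquad \hat B^j = L_BB_0^{j-m}L_B'. \]
The equations above show that $A_0$ and $B_0$ have the same spectral radius $\beta$. Fix a large $k$. Then
\[ R_{k+2j} = \hat A^jR_k\hat B^j = L_AC_jL_B', \qquad\text{where } C_j = A_0^{j-m}(L_A'R_kL_B)B_0^{j-m}. \]
By the Perron--Frobenius theorem, $\beta^{-2j}C_j$ converges to a real scalar $\kappa$ times a positive matrix. On the other hand, $\hat uR_{k+2j}\hat v' = \hat u'\hat B^{k+2j}\hat v'$ is positive for large $j$ by (iii), and therefore at least a positive constant times $\beta^{2j}$. So $\kappa > 0$, and $R_{k+2j}$ is nonnegative for large $j$. The same argument applies to $S_{k+2j}$.
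\end{claimproof}

We finish with the block recoding that proves that shift equivalent matrices have conjugate powers, anchored at both ends of each gap. Write $m = 2kq + j$ with $0 \leq j < 2k$, and suppose $q \geq 2$. Then
\begin{align*}
\hat u\hat A^m\hat v
&= (\hat u\hat A^k)(\hat A^{2k})\cdots(\hat A^{2k+j})\cdots(\hat A^{2k})(\hat A^k\hat v) \\
&= (\hat u'\hat S)(\hat R\hat S)\cdots(\hat R\hat B^j\hat S)\cdots(\hat R\hat S)(\hat R\hat v') \\
&= \hat u'(\hat S\hat R)\cdots(\hat S\hat R)\,\hat B^j\,(\hat S\hat R)\cdots(\hat S\hat R)\hat v' \\
&= \hat u'\hat B^m\hat v'.
\end{align*}
The first line has $q-1$ inner factors, and we place the exceptional one in the middle, rounding to the left. Only finitely many identities between nonnegative matrices occur here. For each, fix an endpoint-preserving bijection between the sets of paths counted by its two sides. The display then defines a bijection from $X$-gaps to $Y$-gaps of length $n+m$.

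The same bijections, with no exceptional factor, match right-infinite gaps by cutting from the left end, and left-infinite gaps by cutting from the right end. For the finitely many remaining lengths, choose any bijections; they exist because $g = g'$. Recoding all gaps gives a shift-commuting bijection $X \setminus W_X \to Y \setminus W_Y$ that preserves marker positions.

To check continuity, fix a point and a position. The output there depends only on the nearby symbols and the nearby cuts. If the relevant gap is finite, these are the same for all sufficiently close points. If it is infinite, a close point has an infinite or very long gap with the same near end. Its exceptional factor, if any, is far away, so the nearby cuts are again the same. This argument also applies to the inverse.
\end{proof}

\section{Free parts}
\label{sec:Free}

A $\Z^d$-subshift is \emph{strongly irreducible} if there is $g$ with the following property. For any two points and any two subsets of $\Z^d$ at distance at least $g$, some point agrees with the first point on the first set and with the second point on the second set. For one-dimensional SFTs this is the same as mixing. A point is \emph{periodic} if its stabilizer is nontrivial, and \emph{aperiodic} otherwise.

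Theorems~\ref{thm:Embed} and~\ref{thm:Zd} both use the following lemma.

\begin{lemma}
\label{lem:Extend}
Let $X$ be a strongly irreducible $\Z^d$-SFT with more than one point, and let $Y$ be a $\Z^d$-subshift. Let $H \subset X$ be a nonempty invariant union of homoclinic classes. Let $\psi : H \to Y$ be an injective morphism that takes homoclinic points to homoclinic points, and let $\Rel$ be the closure of its graph. Suppose $x\Rel$ is a singleton whenever it contains an aperiodic point. Then $\psi$ extends to a morphism $X \to Y$.
\end{lemma}

\begin{proof}
By strong irreducibility $H$ is dense, so every $x\Rel$ is nonempty. By compactness it suffices to show that every $x\Rel$ is a singleton.

\begin{claim}
\label{clm:Periodic}
Let $<$ be a translation-invariant total order on $\Z^d$. Two periodic points that agree at all $v < 0$ also agree at $0$. In particular, distinct homoclinic points are not both periodic.
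\end{claim}

\begin{claimproof}
Let $y$ and $y'$ have periods $p < 0$ and $q < 0$. Then
\[ y_0 = y_p = y'_p = y'_{p+q} = y_{p+q} = y_q = y'_q = y'_0. \]
For the second statement, move the least disagreement to the origin.
\end{claimproof}

\begin{claim}
\label{clm:Local}
There is $r$ such that if $x,x' \in H$ differ only in a box $P$, then $\psi(x)$ and $\psi(x')$ differ only in the box $P + [-r,r]^d$.
\end{claim}

\begin{claimproof}
Fix an order as above. For some $r$ the following holds: if $x,x' \in H$ agree on $v + [-r,r]^d$ and their images agree at all $w < v$, then the images agree at $v$. Otherwise, compactness would give a set $x\Rel$ containing two points that agree at all $w < 0$ and differ at $0$. Both would be periodic by hypothesis, contrary to Claim~\ref{clm:Periodic}.

If $x \neq x'$ differ only in $P$, their images differ on a finite nonempty set. By the previous paragraph, its least element lies in $P + [-r,r]^d$. Apply this to $2d$ lexicographic orders, whose leading coordinates are $\pm v_1,\ldots,\pm v_d$, and take the largest $r$.
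\end{claimproof}

Suppose $x\Rel$ contains distinct points $y$ and $y'$. Both are periodic, and after a shift $y_0 \neq y'_0$. By strong irreducibility there is a point $\tilde x \neq x$ that differs from $x$ only in a box $P$ with $0 \notin P + [-r,r]^d$.

Take $x^n \in H$ with $x^n \to x$ and $\psi(x^n) \to y$. Let $\tilde x^n$ equal $\tilde x$ on $P$ and $x^n$ elsewhere. Since $X$ is an SFT, $\tilde x^n \in H$ for large $n$. By injectivity and Claim~\ref{clm:Local}, $\psi(\tilde x^n)$ differs from $\psi(x^n)$, and does so only in $P + [-r,r]^d$. A limit point $\tilde y \in \tilde x\Rel$ of these images is therefore homoclinic to $y$ and distinct from it, with $\tilde y_0 = y_0$.

By Claim~\ref{clm:Periodic}, $\tilde y$ is aperiodic, so $\tilde x\Rel = \{\tilde y\}$. The same argument applied to $y'$ gives $\tilde y_0 = y'_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Zd}]
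We first find a nonempty subshift $Z \subset X'$. Take a nonempty one-dimensional binary subshift without periodic points. The configurations $v \mapsto \sum_i x^i_{v_i} \bmod 2$, with $x^1,\ldots,x^d$ in it, form a $\Z^d$-subshift $T$. This has no periodic points, since a period $p$ with $p_i \neq 0$ would give $x^i$ the period $2p_i$. Identify $0$ and $1$ with two symbols that occur in $X$. Let $Z$ consist of the $x \in X$ whose restriction to some coset of $g\Z^d$ is, after rescaling, a point of $T$. This is a subshift, nonempty by strong irreducibility. A period of one of its points would give a period of a point of $T$.

Let $\phi : X' \to Y'$ be a conjugacy, and let $H$ be the set of points homoclinic to a point of $Z$. A periodic point of $H$ would be a limit of its own far translates and so would lie in $Z$. Hence $H \subset X'$. Since $\phi$ is continuous at the points of the compact set $Z$, it takes homoclinic points of $H$ to homoclinic points.

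Let $\Rel$ be the closure of the graph of $\phi|_H$. If $y \in x\Rel$ is aperiodic, then $x = \phi^{-1}(y)$ by continuity of $\phi^{-1}$, and then $x\Rel = \{y\}$ by continuity of $\phi$. So Lemma~\ref{lem:Extend} extends $\phi|_H$ to $X$. Since $H$ is dense, the extension is unique and agrees with $\phi$ on $X'$. In the same way $\phi^{-1}$ extends to $Y$, and by density the two extensions are inverse to each other.
\end{proof}

We return to one dimension. Let $M_n$ be the subshift of binary sequences in which $1$ occurs in both tails and consecutive $1$s are at distances in $[n,2n)$. We use the standard marker lemma for free parts (compare \cite{Kr82,GJKS}): for every subshift $X$ and every $n$ there is a morphism
\begin{equation}
\label{eq:Marker}
m_n : X' \to M_n.
\end{equation}
To construct it, partition $X'$ into relatively clopen sets $P_1,P_2,\ldots$, each disjoint from its images under $\sigma,\ldots,\sigma^{n-1}$. At stage $j$, mark a position $i$ if $\sigma^i(x) \in P_j$ and no position at distance less than $n$ has been marked earlier. Each decision is locally constant in $x$, by induction on $j$.

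\begin{proof}[Proof of Theorem~\ref{thm:Embed}]
The set of periodic points is small. So (b) follows from Theorem~\ref{thm:Main} and the inequality $h(X) \leq h(Y)$ noted at the start of Section~\ref{sec:Injections}.

For (a), suppose first that $h(X) < h(Y)$. Krieger's embedding theorem (\cite{Kr82}, \cite[Corollary~10.1.9]{LM95}) says that a subshift embeds in a mixing SFT if it has smaller entropy and no more points of each least period. The subshift $M_n$ has no periods below $n$, and at most $(n+1)^{\lceil k/n\rceil}$ words of length $k$. So $X \times M_n$ embeds in $Y$ for large $n$. The map $x \mapsto (x,m_n(x))$ is a conjugacy from $X'$ onto an invariant subset of the free part of $X \times M_n$.

It remains to treat a morphism $\phi : X' \to Y'$ that is a homeomorphism onto its image, with $h(X) = h(Y)$. Take $V$ as in Section~\ref{sec:Injections}. Let $H \subset Y$ be the set of points that share each of their tails with a point of $V$. By Claim~\ref{clm:Lift}, $\psi = \phi^{-1}$ is defined on $H$ and takes homoclinic points to homoclinic points.

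Let $\Rel \subset Y \times X$ be the closure of the graph of $\psi|_H$. If $x \in y\Rel$ is aperiodic, then $y = \phi(x)$ by continuity of $\phi$, and $y\Rel = \{x\}$ by continuity of $\phi^{-1}$. By Lemma~\ref{lem:Extend}, $\Rel$ is the graph of a morphism $\pi : Y \to X$, which agrees with $\phi^{-1}$ on $\phi(X')$.

The image of $\pi$ contains the dense set $X'$, so $\pi$ is onto. A factor map between mixing SFTs of equal entropy is finite-to-one \cite[Theorem~8.1.16]{LM95}, so $\pi(Y') \subset X'$. By the previous paragraph, $y = \phi(\pi(y))$ for all $y \in Y'$. Thus $\phi$ is a conjugacy $X' \to Y'$, and $X \cong Y$ by Theorem~\ref{thm:Zd}, or by \cite{Sa23}.
\end{proof}

\section{Factor maps}
\label{sec:Factor}

Factor maps from noncompact Markov shifts are known to be able to increase entropy \cite{Fi01,FF02}. On $X'$ there is an additional requirement: the map must be continuous at points with a periodic tail. We meet it by a hierarchical construction on points close to a periodic orbit.

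\begin{proof}[Proof of Theorem~\ref{thm:Factor}]
Let $\Sigma$ be the alphabet of $Y$. We first construct a surjective morphism $\psi : X' \to \Sigma^\Z$.

Fix a simple cycle $\gamma$ in the graph of $X$, based at a vertex $o$. Call the powers of $\gamma$ \emph{blanks}, and the edges outside $\gamma$ \emph{defects}. The \emph{depth} of a position in $x \in X'$ is its distance to the nearest defect. This is finite, because $x$ is aperiodic.

We define sets $\mathcal B_k$ of closed paths at $o$, of a common length $L_k$ divisible by $|\gamma|$. Let $\mathcal B_0$ consist of one such path containing a defect. Given $\mathcal B_k$, put $q = |\Sigma|^{L_k}$, and let $\mathcal B_{k+1}$ consist of the words
\[ P\,w_0w_1\cdots w_{q^3}\,P \]
of the following form. The word $P$ is the blank of length $(q^3+1)L_k$. Each \emph{slot} $w_j$ has length $L_k$, and is either blank or \emph{occupied}, meaning that $w_j \in \mathcal B_k$. The slot $w_0$ is occupied, and the number of other occupied slots is between $1$ and $q^2$. By induction, all words of $\mathcal B_k$ have their first defect at the same position, and have no defect among their first or last $k$ edges.

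For each $k$, fix a bijection from $\{1,\ldots,q^2\}$ to $\Sigma^{L_k} \times \Sigma^{L_k}$. Then a word of $\mathcal B_{k+1}$ \emph{encodes} a pair $(a,b)$, through the number of its occupied slots other than $w_0$.

Suppose position $i$ of $x$ has depth $k$ and lies in an occupied slot of an occurrence of a word of $\mathcal B_{k+1}$. This occurrence is unique. Indeed, if $i$ lies in slots of two occurrences, the slots of each lie within the other, so they have the same first defect. Let $(a,b)$ be the encoded pair. Define $\psi(x)_i$ to be the letter at the corresponding offset in $a$ if the slot is $w_0$, and in $b$ otherwise. In all other cases let $\psi(x)_i$ be a fixed letter. Having depth $k$ is a clopen condition, and the rule for depth $k$ has finite radius. So $\psi$ is a morphism.

\begin{claim}
For every $y \in \Sigma^\Z$, every $k$ and every interval $J$ of length $L_k$, there is $w \in \mathcal B_k$ with the following property. If $x \in X'$ has $w$ on $J$, then $\psi(x)_i = y_i$ for all $i$ at distance less than $k$ from a defect in $J$.
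\end{claim}

\begin{claimproof}
For $k = 0$ there is nothing to prove. For $k+1$, divide $J$ as in the definition of $\mathcal B_{k+1}$. Let $a$ be the word that $y$ shows on the first slot. Among the other $q^3$ slots, at least $q^2$ show the same word $b$. Occupy the first slot, and as many of the slots showing $b$ as are needed to encode $(a,b)$. Fill each occupied slot using the induction hypothesis.

A position at distance at most $k$ from a defect in $J$ lies in an occupied slot, and its nearest defect is in $J$. If its depth is less than $k$, it receives the correct letter by induction. If its depth is $k$, it does so by the definition of $\psi$.
\end{claimproof}

Given $y$, apply the claim with $J$ placed so that the first defect is at the origin, and extend $w$ by blanks to a point $x^k$. Then $\psi(x^k)$ agrees with $y$ on $(-k,k)$. The $x^k$ lie in the set of points whose leftmost defect is at the origin, which is a compact subset of $X'$. Any limit point is a preimage of $y$, so $\psi$ is onto.

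We now correct $\psi$ so that it takes values in $Y = X_B$, as in Boyle's extension lemma \cite{Bo83}. Choose $n$ with $B^n > 0$. Let $i < j$ be consecutive positions marked by $m_n(x)$ in \eqref{eq:Marker}. If $\psi(x)_{[i,j]}$ is a path, keep $\psi(x)_{[i,j)}$. Otherwise, replace it by a fixed path of length $j-i$ from the initial vertex of $\psi(x)_i$ to the initial vertex of $\psi(x)_j$. The result is a morphism $X' \to Y$. It agrees with $\psi$ on $\psi^{-1}(Y)$, so it is onto.
\end{proof}

\section{Counterexamples to stronger statements}
\label{sec:Examples}

\begin{example}
Both directions of time are needed in the definition of a small set. The binary full shift and the shift of proper $3$-colorings have entropy $\log 2$, for which there is only one ideal class. By \cite{BBM15}, they are conjugate outside sets of less than full Bowen entropy for $\sigma$. They are not shift equivalent.
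\end{example}

\begin{example}
The subshifts in Theorem~\ref{thm:Main}(2) cannot always be replaced by sets of periodic points. Let $X$ and $Y$ be the mixing SFTs of \cite{KR99}, which are shift equivalent but not conjugate. They are conjugate on dense open invariant sets, but $X' \not\cong Y'$ by \cite{Sa23}.
\end{example}

\begin{example}
\label{ex:FreeTarget}
Theorem~\ref{thm:Factor} fails with $Y'$ in place of $Y$: a surjective morphism $\phi : X' \to Y'$ forces $h(X) \geq h(Y)$. To see this, fix a periodic orbit $O \subset Y$. The points $x$ for which $x\Rel$ meets $O$ form a subshift $\Omega$ with no aperiodic points, so $\Omega$ is finite \cite[Theorem~3.8]{BDJ08}. By compactness there is $k$ with the following property. If $\phi(x)$ follows $O$ on both sides of $[0,n]$, then $x$ follows orbits of $\Omega$ on both sides of $[-k,n+k]$. There are $O(e^{nh(X)})$ such points $x$. For large $n$, they must cover at least a positive constant times $e^{nh(Y)}$ aperiodic points of $Y$.
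\end{example}

\section{Open problems}
\label{sec:Open}

The subshifts deleted in Section~\ref{sec:SE} are defined by forbidding long words, so their entropy is close to full. We have not shown that they can be made much smaller.

\begin{question}
Are shift equivalent mixing SFTs always conjugate outside countable sets? Is there always an injective morphism between their free parts?
\end{question}

A positive answer to the second part would turn Theorem~\ref{thm:Embed}(b) into a characterization. For surjections between free parts, Example~\ref{ex:FreeTarget} shows that the method of Section~\ref{sec:Factor} cannot apply, and one part of Salo's Question~2 remains.

\begin{question}
If $X$ and $Y$ are mixing SFTs of equal entropy, does $X'$ factor onto $Y'$?
\end{question}

Finally, condition (2) of Theorem~\ref{thm:Main} makes sense over any group, including those for which no matrices are available.

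\begin{question}
When are two strongly irreducible $\Z^d$-SFTs conjugate on dense open invariant sets?
\end{question}

\end{document}
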